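\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Boundary regularity for minimizing half-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the $1/2$-Dirichlet energy among maps into a closed manifold, with Lipschitz data prescribed outside a $C^{1,\alpha}$ domain of $\R^n$. After harmonic extension, the boundary of the domain becomes the edge of a crack, where a Dirichlet condition meets a free boundary condition tangentially. We develop a blow-up analysis at this edge and classify its homogeneous limits in low dimensions. It follows that minimizers are $C^{0,1/2}$ near the whole boundary if $n=2$, for every target, and if $n\le5$, for spheres of dimension at least three. In higher dimensions the boundary singular set has dimension at most $n-3$ and $n-6$, respectively.
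\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is concerned with the behavior near $\partial\Omega$ of those solutions to
\[
\left\{\begin{aligned}
(-\Delta)^{1/2}u&\perp T_u\NN&&\text{in }\Omega,\\
u&=g&&\text{in }\R^n\setminus\Omega,
\end{aligned}\right.
\]
which minimize the energy
\[
\mathcal E(u)=\frac{\gamma_n}{4}\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}
\frac{|u(x)-u(\bar x)|^2}{|x-\bar x|^{n+1}}\,dx\,d\bar x,
\qquad \gamma_n=\pi^{-\frac{n+1}2}\Gamma\Big(\frac{n+1}2\Big).
\]
Here $\NN\subset\R^d$ is a smooth compact submanifold without boundary.

Half-harmonic maps were introduced by Da Lio and Rivi\`ere \cite{DR}, who proved their smoothness on the line. In higher dimensions, Moser \cite{Mo} and Millot and Sire \cite{MS} obtained interior partial regularity through the theory of harmonic maps with a free boundary \cite{DS,DS2,HL}: a minimizer is smooth in $\Omega$ outside a set of dimension at most $n-2$. Millot and Pegon \cite{MP} improved this bound for sphere targets. We refer to \cite{MPS,KNS,HXZ} for further interior results, also for other fractional orders.

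For classical minimizing harmonic maps, Schoen and Uhlenbeck \cite{SU} proved that singularities stay away from the boundary when the data are regular. Millot and Sire \cite{MS} pointed out that no regularity result at $\partial\Omega$ was available for half-harmonic maps, even for minimizers. They also explained the obstruction. The harmonic extension solves a mixed Dirichlet/free boundary problem, but the two parts of the boundary meet tangentially, so the theory of Duzaar and Grotowski \cite{DG2} does not apply. For maps from an interval into the circle, continuity at the endpoints is proved in \cite[Lemma A.1]{HM}. We know of no published result for $n\ge2$.

There are two difficulties. First, the junction has codimension two in the extended space, which is exactly the codimension at which the Dirichlet energy may concentrate. Second, the classical exclusion of homogeneous boundary limits uses that the domain lies on one side of a hyperplane, whereas the extension carries energy on both sides.

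We rule out concentration by a direct comparison. We then exclude homogeneous limits in two ways. For $n=2$ we use the Hopf differential, as in Lemaire's theorem on the disk \cite{Le}. For spheres we use the second variation. Testing with conformal fields of the target goes back to \cite{Leu,SU2}, but the usual fields violate the exterior condition. We use instead the parabolic M\"obius fields which fix the exterior value. The resulting inequality involves one scalar function, and we show that it is incompatible with the value of the first eigenvalue of a slit sphere.

We assume throughout that
\begin{equation}\label{hyp}
n\ge2,\qquad \Omega\subset\R^n\text{ is a bounded $C^{1,\alpha}$ domain, }0<\alpha\le1,\qquad
g\colon\R^n\setminus\Omega\to\NN\text{ is Lipschitz}.
\end{equation}
A \emph{minimizer} is a map $u\colon\R^n\to\NN$ with $\mathcal E(u)<\infty$ which minimizes $\mathcal E$ among all measurable $\NN$-valued maps equal to $g$ a.e.\ outside $\Omega$. Its \emph{boundary singular set} is the compact set
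\[
\Sigma=\{a\in\partial\Omega:\ u\text{ has no continuous representative in any neighborhood of $a$ in }\R^n\}.
\]

\begin{thm}\label{t1}
Under \eqref{hyp}, let $u$ be a minimizer. Then $u$ is of class $C^{0,1/2}$ in a neighborhood of every point of $\partial\Omega\setminus\Sigma$. Moreover $\Sigma$ is empty if $n=2$, is finite if $n=3$, and has Hausdorff dimension at most $n-3$ if $n\ge4$.
\end{thm}

The exponent $1/2$ is the optimal one for the linear Dirichlet problem, see \cite{RS}. For round spheres we gain three more dimensions.

\begin{thm}\label{t2}
Under \eqref{hyp}, let $u$ be a minimizer with values in $\NN=\Sp^k$, $k\ge3$. Then $\Sigma$ is empty if $n\le5$, is finite if $n=6$, and has Hausdorff dimension at most $n-6$ if $n\ge7$.
\end{thm}

When $n=2$, the interior singular set is locally finite in $\Omega$, and it is empty for $\NN=\Sp^k$ with $k\ge2$, see \cite[Theorems 3.2 and 1.3]{MP}. Hence Theorem \ref{t1} has the following consequence.

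\begin{cor}
If $n=2$, a minimizer has finitely many singular points, all of them in $\Omega$. If in addition $\NN=\Sp^k$ with $k\ge2$, then $u\in C^{0,1/2}(\R^2)\cap C^\infty(\Omega)$.
\end{cor}

Thus the problem of boundary regularity is settled in the plane for all targets, and up to dimension five for $\Sp^k$ with $k\ge3$. In the remaining cases, which include $\Sp^1$ and $\Sp^2$ for $n\ge3$, we only bound the size of $\Sigma$. We claim neither that $\Sigma$ is empty there nor that our bounds are attained.

In Section \ref{s2} we straighten the boundary and the data, and derive a monotonicity formula. Section \ref{s3} contains the compactness of blow-up sequences and Section \ref{s4} the regularity under small energy. Homogeneous limits are classified in Section \ref{s5}, and the theorems are proved in Section \ref{s6}. A spectral inequality needed in Section \ref{s5} is established in the appendix.

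\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item[-] Points of $\R^{n+1}_+$ are written $X=(x,y)=(x',x_n,y)$ with $y>0$, and $z=(x_n,y)$.
\item[-] $B_r^+(a)$ is the half-ball centered at $(a,0)$, and $B_r^+=B_r^+(0)$.
\item[-] The \emph{crack} is $\{x_n\le0,\ y=0\}$, and its \emph{edge} is $T=\{z=0\}$.
\item[-] $E_V(a,r)=r^{1-n}\int_{B_r^+(a)}|\nabla V|^2$.
\item[-] In double integrals, a bar denotes evaluation at the second variable.
\item[-] Convergence in $H^1_{\rm loc}$ means strong convergence in $H^1(B_R^+)$ for all $R$. Homogeneous means homogeneous of degree $0$, unless a degree is specified.
\end{itemize}

\section{Straightening the boundary and the monotonicity formula}\label{s2}

Let $J=\gamma_n|x-\bar x|^{-n-1}$. If $f\in H^{1/2}_{\rm loc}(\R^n)$ is bounded, its Poisson extension $F$ belongs to $H^1(B_R^+)$ for every $R$. If $\Phi\in H^1(\R^{n+1}_+)$ has bounded support and trace $\varphi$, then
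\begin{equation}\label{ext}
\int\nabla F\cdot\nabla\Phi=\langle f,\varphi\rangle:=\frac12\iint(f-\bar f)\cdot(\varphi-\bar\varphi)\,J,
\qquad \int|\nabla\Phi|^2\ge\langle\varphi,\varphi\rangle .
\end{equation}
The last bound is the infimum over all such $\Phi$ with trace $\varphi$. These facts are standard, see \cite[Section 2]{MS}.

From now on $u$ is a fixed minimizer and $U$ is its Poisson extension. Since $\mathcal E(u)<\infty$ and $g$ is Lipschitz, $u\in H^{1/2}_{\rm loc}(\R^n)$. Constants may depend on $\Omega$, $g$, $\NN$ and $u$.

\begin{lem}\label{lmin}
Let $\Phi\in H^1(\R^{n+1}_+;\R^d)$ have bounded support. Suppose that the trace of $U+\Phi$ is $\NN$-valued and equals $g$ outside $\Omega$. Then $\int(|\nabla(U+\Phi)|^2-|\nabla U|^2)\ge0$.
\end{lem}
\begin{proof}
By \eqref{ext}, the integral is at least $\langle\varphi,\varphi\rangle+2\langle u,\varphi\rangle=2(\mathcal E(u+\varphi)-\mathcal E(u))$.
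\end{proof}

We recall what is known away from the junction. Let $G\subset\R^{n+1}_+$ be a bounded Lipschitz open set such that $\partial G\cap\{y=0\}$ is the closure of a Lipschitz open set $G^0\subset\R^n$. A \emph{free boundary minimizer} in $G$ is a map $V\in H^1(G;\R^d)$, with $\NN$-valued trace on $G^0$, which minimizes the Dirichlet integral among the maps of this kind that agree with $V$ outside a compact subset of $G\cup G^0$.

\begin{thm}[\cite{HL,DS,DS2,DG1}; see {\cite[Section 3.1]{MP}}]\label{tint}
Fix $L>0$ and consider free boundary minimizers with $|V|\le L$.
\begin{itemize}
\item[(a)] They are smooth in $G\cup G^0$ outside a relatively closed subset of $G^0$ of dimension at most $n-2$.
\item[(b)] There are $\varepsilon,\beta,C>0$ such that, if $G=B_1^+$ and $E_V(0,1)\le\varepsilon$, then $\|V\|_{C^{0,\beta}(B^+_{1/2})}\le C$.
\item[(c)] A sequence bounded in $H^1(G)$ has a subsequence converging to a free boundary minimizer, strongly in $H^1$ on compact subsets of $G\cup G^0$.
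\end{itemize}
\end{thm}

For $p\in\NN$, writing $\NN$ as a graph over $T_p\NN$ gives a chart $\Pi_p$ on a ball of fixed radius about $p$. It maps $\NN$ onto $T_p\NN$ locally, and satisfies $\Pi_p(p)=0$ and $D\Pi_p(p)=\mathrm{Id}$. For $q\in\NN$ close to $p$, let $\Psi_{p,q}$ be the time-one flow of the vector field which, in this chart, is a fixed cut-off function times $-\Pi_p(q)$. Then $\Psi_{p,q}$ is a diffeomorphism of $\R^d$ which preserves $\NN$, sends $q$ to $p$, depends smoothly on $q$, and is the identity for $q=p$. All bounds are uniform in $p$.

Fix $a\in\partial\Omega$ and set $p=g(a)$. Choose coordinates in which $a=0$ and $\Omega$ is locally $\{x_n>\phi(x')\}$, with $\nabla\phi(0)=0$. Define
\[
F(X)=(x',x_n+\phi(x'),y),\qquad \hat g(x)=g\big(x',\min\{x_n,0\}+\phi(x')\big),\qquad
\tilde U(X)=\Psi_{p,\hat g(x)}\big(U(F(X))\big).
\]
We call a map \emph{admissible} if its trace is $\NN$-valued on $\{x_n>0\}$ and equals $p$ on the crack. Thus $\tilde U$ is admissible near the origin.

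\begin{lem}\label{lalm}
There are $r_0,C>0$, independent of $a$, with the following property. If $r\le r_0$ and $V\in H^1(B_r^+)$ is admissible and agrees with $\tilde U$ on the spherical part of $\partial B_r^+$, then
\begin{equation}\label{alm}
\|\nabla\tilde U\|_{L^2(B_r^+)}\le(1+Cr^\alpha)\|\nabla V\|_{L^2(B_r^+)}+Cr^{\frac{n+1}2}.
\end{equation}
\end{lem}
\begin{proof}
On $B_r^+$ we have $|DF-\mathrm{Id}|\le Cr^\alpha$, $|D\Psi_{p,\hat g(x)}-\mathrm{Id}|\le Cr$ and $|\nabla_x\Psi_{p,\hat g(x)}|\le C$. Hence, for any map $W$, the transformed map $\tilde W=\Psi_{p,\hat g}(W\circ F)$ satisfies
\begin{equation}\label{comp}
\Big|\|\nabla\tilde W\|_{L^2(B_r^+)}-\|\nabla W\|_{L^2(F(B_r^+))}\Big|
\le Cr^\alpha\|\nabla W\|_{L^2(F(B_r^+))}+Cr^{\frac{n+1}2}.
\end{equation}
If $\tilde W=V$, then $W$, extended by $U$, is a competitor in Lemma \ref{lmin}. Apply \eqref{comp} to $U$ and to $W$.
\end{proof}

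\begin{lem}\label{lmon}
There is $C_1>0$ such that $M(r)=e^{C_1r^\alpha}(E_{\tilde U}(0,r)+1)$ satisfies
\begin{equation}\label{mon}
\int_{B_\rho^+\setminus B_\sigma^+}|X|^{1-n}|\partial_r\tilde U|^2\le M(\rho)-M(\sigma),\qquad 0<\sigma<\rho\le r_0.
\end{equation}
In particular, for all $a\in\partial\Omega$ and $0<\sigma\le\rho\le r_0$,
\begin{equation}\label{bound}
E_U(a,\sigma)\le C\big(E_U(a,\rho)+\rho^\alpha\big),\qquad E_U(a,\rho)\le C.
\end{equation}
\end{lem}
\begin{proof}
For a.e.\ $r$, the homogeneous extension of the restriction of $\tilde U$ to the half-sphere $S_r$ of radius $r$ is admissible. Its energy is $\frac r{n-1}\int_{S_r}|\nabla_\tau\tilde U|^2$, where $\nabla_\tau$ is the tangential gradient. Write $\tilde E(r)=E_{\tilde U}(0,r)$. Squaring \eqref{alm}, we get
\[
\tilde E(r)\le(1+Cr^\alpha)\frac{r^{2-n}}{n-1}\int_{S_r}|\nabla_\tau\tilde U|^2+Cr .
\]
Therefore
\[
\tilde E'(r)=r^{1-n}\int_{S_r}|\nabla\tilde U|^2-\frac{n-1}r\tilde E(r)
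\ge r^{1-n}\int_{S_r}|\partial_r\tilde U|^2-Cr^{\alpha-1}(\tilde E(r)+1),
\]
which gives \eqref{mon}. The first estimate in \eqref{bound} is trivial for $\sigma\ge\rho/4$. Otherwise it follows from \eqref{mon} and \eqref{comp}. The second follows from the first, applied at the radius $r_0$.
\end{proof}

\section{The blow-up argument}\label{s3}

A \emph{blow-up sequence} is a sequence
\[
U_j(x,y)=U(a_j+r_jO_jx,\,r_jy),\qquad a_j\in\partial\Omega,\quad r_j\to0^+,
\]
where $O_j\in O(n)$ sends $e_n$ to the inner normal at $a_j$. By \eqref{bound} it is bounded in every $H^1(B_R^+)$. Passing to a subsequence, we always assume that $g(a_j)\to p$ and $U_j\rightharpoonup V$ weakly in these spaces. The map $V$ is bounded, harmonic and admissible.

We write $\tilde U_j(X)=\tilde U(r_jX)$, where $\tilde U$ is the straightened map at $a_j$. The rescaled transformations of Section \ref{s2} converge to the identity in $C^1$, and their dependence on $x$ has Lipschitz constant $O(r_j)$. Hence $\tilde U_j$ and $U_j$ have the same limit, and each of the convergences below holds for one sequence if and only if it holds for the other.

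\begin{lem}\label{laway}
The convergence $U_j\to V$ is strong in $H^1$ on compact subsets of $\overline{\R^{n+1}_+}\setminus T$. It is uniform on these sets if $V$ is constant. Moreover $V$ is a free boundary minimizer in every $G$ with $\overline{G^0}\subset\{x_n>0\}$.
\end{lem}
\begin{proof}
The maps $U_j$ are harmonic, which settles the convergence in $\{y>0\}$. Near a point of $\{x_n<0,\ y=0\}$ they have Dirichlet data with Lipschitz constant $O(r_j)$, and linear boundary estimates apply. If $\overline{G^0}\subset\{x_n>0\}$, then $U_j$ is a free boundary minimizer in $G$ for large $j$, and we use Theorem \ref{tint}(c). When $V$ is constant, the energies tend to zero locally in $G\cup G^0$, and Theorem \ref{tint}(b) gives equicontinuity.
\end{proof}

The competitor in the next proof shrinks a possible bubble along the edge. The idea is taken from Lin's blow-up analysis \cite{Lin}. It applies here because dilations in $z$ preserve the crack.

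\begin{lem}\label{lconst}
If $V$ is constant, then $\nabla U_j\to0$ in $L^2(B_R^+)$ for every $R$.
\end{lem}
\begin{proof}
By scaling we may take $R=1$. Let $p_j=g(a_j)$, fix $\delta\in(0,1/2)$, and put $Q_s=\{|x'|<s,\ |z|<\delta\}$.

Choose a smooth $\chi$ with $0\le\chi\le1$ which vanishes near $\{|x'|\le2,\ |z|=\delta\}$, and such that $1-\chi$ has compact support in $\{|X|<4\}\setminus T$. On this support, $\tilde U_j\to p$ uniformly and in $H^1$ by Lemma \ref{laway}. There we replace $\tilde U_j$ by $\Pi_{p_j}^{-1}(\chi\,\Pi_{p_j}(\tilde U_j))$. The resulting map $W_j$ is admissible, and $\|\nabla(W_j-\tilde U_j)\|_{L^2}\to0$.

By Fubini's theorem there is $s=s_j\in(1,2)$ such that, for large $j$, the slice of $W_j$ on $\{|x'|=s,\ |z|<\delta\}$ is an admissible $H^1$ map with energy at most $C$. Here $C$ does not depend on $\delta$. Set $t=1-(s-|x'|)/\delta$, and define on $Q_s$
\[
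W_j'(x',z)=
\begin{cases}
W_j(sx'/|x'|,\,z/t)&\text{if }|z|<\delta t,\\
p_j&\text{otherwise}.
\end{cases}
\]
Outside $Q_s$ let $W_j'=W_j$. The pieces match because $W_j=p_j$ near $\{|x'|\le 2,\ |z|=\delta\}$, and $W_j'$ is admissible.

Where $|z|<\delta t$ we have $|\nabla W_j'|\le Ct^{-1}|\nabla W_j|(sx'/|x'|,z/t)$. The change of variable $z\mapsto z/t$ cancels the factor $t^{-2}$, and $|x'|$ ranges over an interval of length $\delta$. Thus $\int_{Q_s}|\nabla W_j'|^2\le C\delta$.

The rescaled form of \eqref{alm} gives
\[
\int_{B_4^+}|\nabla\tilde U_j|^2\le\int_{B_4^+}|\nabla W_j'|^2+o(1).
\]
Hence $\limsup_j\int_{Q_1}|\nabla\tilde U_j|^2\le C\delta$. The energy in $B_1^+\setminus Q_1$ tends to zero by Lemma \ref{laway}, and $\delta$ is arbitrary.
\end{proof}

\begin{prop}\label{pcomp}
For every blow-up sequence as above, $U_j\to V$ in $H^1_{\rm loc}$.
\end{prop}
\begin{proof}
Along a subsequence, $|\nabla U_j|^2dX\rightharpoonup|\nabla V|^2dX+\nu$ as measures, with $\nu\ge0$. By Lemma \ref{laway}, $\nu$ is supported in $T$. By \eqref{bound}, it gives mass at most $C\rho^{n-1}$ to balls of radius $\rho$. So $\nu=\theta\,\HH^{n-1}|_T$ with $\theta$ bounded.

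Since $|\nabla V|^2$ is locally integrable, $E_V(b,\rho)\to0$ as $\rho\to0$ for $\HH^{n-1}$-a.e.\ $b\in T$. If $\nu\ne0$, choose such a $b$ which is also a Lebesgue point of $\theta$ with $\theta(b)>0$. As $V=p$ on the crack, the Poincar\'e inequality gives $V(b+\rho\,\cdot)\to p$ in $L^2(B_1^+)$.

Take $\rho_i\to0$ and then $j(i)$ large. Rescale $U_{j(i)}$ by $\rho_i$, about the point of the rescaled boundary closest to $b$. We obtain a blow-up sequence which converges to $p$ in $L^2(B_1^+)$ and whose energy in $B_1^+$ is bounded away from zero. Its limit is harmonic, hence constant. This contradicts Lemma \ref{lconst}.
\end{proof}

Let $\LL$ denote the set of all limits of blow-up sequences.

\begin{lem}\label{lclass}
The set $\LL$ is compact in $H^1_{\rm loc}$, and invariant under dilations and under translations along $T$. Limits of blow-up sequences with fixed center $a_j=a$ are homogeneous. For $V\in\LL$ and $b\in T$, all limits of $V(b+\rho_i\,\cdot)$ with $\rho_i\to0$ are homogeneous.
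\end{lem}
\begin{proof}
The invariances follow by changing the radii and the centers of the sequence. Compactness follows from Proposition \ref{pcomp} and a diagonal argument.

For a fixed center, $M(r)$ has a limit as $r\to0$. So the right-hand side of \eqref{mon}, taken between the radii $r_j\sigma$ and $r_j\rho$, tends to zero, and $\partial_rV=0$.

For general centers, passing to the limit in \eqref{mon} gives
\[
\int_{B_\rho^+\setminus B_\sigma^+}|X|^{1-n}|\partial_rV|^2\le E_V(0,\rho)-E_V(0,\sigma)
\]
for every $V\in\LL$. Applied to $V(b+\cdot)$, this yields the last assertion in the same way.
\end{proof}

\section{Regularity under small energy}\label{s4}

We shall use the first Dirichlet eigenvalue of the sphere $\Sp^n$ slit along the crack. It is
\begin{equation}\label{mu}
\mu_1=\frac{2n-1}4,
\end{equation}
and its positive eigenfunction is the restriction of $\operatorname{Re}(x_n+i|y|)^{1/2}$, see De Luca and Felli \cite[Appendix A]{DF}.

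Let $H\in H^1$ be harmonic in a slit ball of $\R^{n+1}$ centered on $T$, and zero on the slit. By \eqref{mu}, $H$ is a sum of homogeneous solutions of degrees at least $1/2$, which are orthogonal for the Dirichlet integral on every concentric ball. Consequently
\begin{equation}\label{decay}
\rho\mapsto\rho^{-n}\int_{B_\rho}|\nabla H|^2\quad\text{is nondecreasing}.
\end{equation}

\begin{lem}\label{losc}
For every $\omega_0>0$ there are $\varepsilon_0,r_1>0$ such that, if $a\in\partial\Omega$, $r\le r_1$ and $E_U(a,r)<\varepsilon_0$, then $|U-g(a)|\le\omega_0$ in $B^+_{r/4}(a)$.
\end{lem}
\begin{proof}
Otherwise there are $a_j$, $r_j\to0$ and $X_j\in B^+_{r_j/4}(a_j)$ with $E_U(a_j,r_j)\to0$ and $|U(X_j)-g(a_j)|>\omega_0$. Let $c_j\in\partial\Omega$ be a point closest to $X_j$, and let $\rho_j\le r_j/4$ be their distance.

Then $E_U(c_j,r_j/2)\to0$, so $E_U(c_j,\rho_j)\to0$ by \eqref{bound}. Along a subsequence, the blow-up sequence with centers $c_j$ and radii $\rho_j$ therefore tends to the constant $\lim g(c_j)=\lim g(a_j)$. The rescaled points $X_j$ have $x'=0$ and $|z|=1$. This contradicts the uniform convergence in Lemma \ref{laway}.
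\end{proof}

\begin{prop}\label{peps}
There are $\varepsilon_0,r_1>0$ such that, if $a\in\partial\Omega$ and $E_U(a,r)<\varepsilon_0$ for some $r\le r_1$, then $U$ is $C^{0,1/2}$ in a neighborhood of $(a,0)$ in $\overline{\R^{n+1}_+}$.
\end{prop}
\begin{proof}
We apply Lemma \ref{losc}, with $\omega_0$ and $r_1$ small, to be fixed below.

\emph{Step 1: balls centered on $\partial\Omega$.} Let $c\in\partial\Omega$ with $|c-a|\le r/8$, and let $\rho\le r/16$. Let $\tilde U$ be the straightened map at $c$, and set $p=g(c)$ and
\[
W=\Pi_p\circ\tilde U,\qquad \omega(\rho)=\sup_{B_\rho^+}|W|\le C(\omega_0+r_1),\qquad
e(\rho)=\rho^{-n/2}\|\nabla W\|_{L^2(B_\rho^+)}.
\]
The trace of $W$ lies in $T_p\NN$ and vanishes on the crack. Let $H$ minimize the Dirichlet integral in $B_\rho^+$ under these linear constraints, with $H=W$ on the spherical boundary.

The problem decouples in an orthonormal basis adapted to $T_p\NN$. Truncation shows that $|H|\le C\omega(\rho)$. Hence $\Pi_p^{-1}\circ H$ is admissible, and \eqref{alm} gives, with norms in $L^2(B_\rho^+)$,
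\[
\|\nabla W\|\le\big(1+C\omega(\rho)+C\rho^\alpha\big)\|\nabla H\|+C\rho^{\frac{n+1}2}.
\]
Since $\|\nabla(W-H)\|^2=\|\nabla W\|^2-\|\nabla H\|^2$, it follows that
\begin{equation}\label{diff}
\rho^{-n/2}\|\nabla(W-H)\|\le C\big(\omega(\rho)^{1/2}+\rho^{\alpha/4}\big)(1+e(\rho)).
\end{equation}
The tangential components of $H$, reflected evenly, satisfy \eqref{decay}. The normal components, reflected oddly, are harmonic in the whole ball and satisfy it as well. Therefore
\begin{equation}\label{iter}
1+e(\rho/2)\le\big(1+C\omega(\rho)^{1/2}+C\rho^{\alpha/4}\big)(1+e(\rho)).
\end{equation}

\emph{Step 2: other balls.} Let $b\in\R^n\setminus\partial\Omega$ be close to $a$, and let $\rho\le\ell:=\operatorname{dist}(b,\partial\Omega)$. If $b\in\Omega$, take $W=\Pi_{g(a)}\circ U$. Otherwise take $W=\Pi_p(\Psi_{p,g(x)}(U))$ with $p=g(b)$.

The comparison of Step 1 in $B_\rho^+(b)$ again gives \eqref{diff}. Now every component of $H$ reflects to a harmonic function, so \eqref{decay} holds with $n+1$ in place of $n$. For small $\omega_0$ and $r_1$ we obtain $e(\rho/2)\le\frac9{10}e(\rho)+1$. Hence $e(\rho)\le C(1+e(\ell))$ for all $\rho\le\ell$.

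Suppose now that, for some $\beta\in[0,1/2)$,
\begin{equation}\label{morrey}
\int_{B_\rho^+(c)}|\nabla U|^2\le C\rho^{n-2\beta}
\end{equation}
for all small $\rho$ and all $c\in\partial\Omega$ near $a$. Then the same bound holds for all centers $b\in\R^n$ near $a$. For $\rho\ge\ell$ this follows by inclusion, and for $\rho\le\ell$ from the estimate just proved. It extends to balls centered in $\{y>0\}$, because $|\nabla U|^2$ is subharmonic. By Morrey's lemma, $U$ is $C^{0,1/2-\beta}$ near $(a,0)$.

\emph{Step 3: iteration.} From here on constants may depend on $r$. Choose $\omega_0$ and $r_1$ so small that the first factor on the right of \eqref{iter} is at most $2^{1/4}$. Then $e(\rho)\le C\rho^{-1/4}$, and by \eqref{comp} we have \eqref{morrey} with $\beta=1/4$.

Thus $\omega(\rho)\le C\rho^{1/4}$ for all $c$ near $a$. The product of the factors in \eqref{iter} over dyadic radii now converges, so $e$ is bounded. This is \eqref{morrey} with $\beta=0$.
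\end{proof}

If $u$ is continuous near $a\in\partial\Omega$, then $U$ is continuous at $(a,0)$, and Lemma \ref{lconst} gives $E_U(a,r)\to0$. Together with Proposition \ref{peps}, this shows that
\begin{equation}\label{sigma}
\Sigma=\{a\in\partial\Omega:\ E_U(a,r)\ge\varepsilon_0\ \text{ for all }r\le r_1\},
\end{equation}
and that $u$ is $C^{0,1/2}$ near every point of $\partial\Omega\setminus\Sigma$.

\section{Classification of homogeneous limits}\label{s5}

\begin{prop}\label{pplane}
Let $V\in\LL$ be homogeneous and invariant under translations along a subspace of $T$ of dimension at least $n-2$. Then $V$ is constant.
\end{prop}
\begin{proof}
The singular set of $V$ in $\{x_n>0,\ y=0\}$ is invariant under dilations and under the given translations. If nonempty, it has dimension at least $n-1$. So it is empty by Theorem \ref{tint}(a).

The map $V$ depends on three variables and is determined by its restriction to $\Sp^2_+$. This restriction has finite energy and harmonic components. Map $\Sp^2_+$ conformally onto $\{\operatorname{Im}\zeta>0\}$, sending the two points of the edge to $0$ and $\infty$. We obtain a harmonic function $f$ with values in $\R^d$ and finite energy, smooth up to $\R\setminus\{0\}$. It equals $p$ on the negative axis. On the positive axis $f\in\NN$ and $\partial_2f\perp T_f\NN$.

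On both half-axes $\partial_1f\cdot\partial_2f=0$. Hence the Hopf differential $q=\partial_\zeta f\cdot\partial_\zeta f$ is real there. By reflection it extends to an integrable holomorphic function on $\mathbb C\setminus\{0\}$. Its Laurent coefficients $q_i$ satisfy
\[
2\pi|q_i|\int_0^\infty r^{i+1}\,dr\le\int|q|<\infty,
\]
so $q=0$. Thus $|\partial_2f|=|\partial_1f|=0$ on the negative axis. A harmonic function with zero Cauchy data on a segment vanishes, so $f\equiv p$.
\end{proof}

We turn to spheres. For $h\in H^{1/2}(\Sp^4)$ and $\kappa\in\{-2,0,\frac12\}$, set
\begin{equation}\label{Q}
Q_\kappa(h)=\min\Big\{\int_{\Sp^5_+}\big(|\nabla H|^2-\kappa(\kappa+4)H^2\big):\ H\in H^1(\Sp^5_+),\ H=h\text{ on }\Sp^4\Big\}.
\end{equation}
The minimum exists because $\kappa(\kappa+4)\le9/4$, while the first Dirichlet eigenvalue of $\Sp^5_+$ is $5$. The following inequality is proved in Appendix \ref{app}.

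\begin{lem}\label{lspec}
If $h\in H^{1/2}(\Sp^4)$ vanishes on $\{x_5<0\}$ and $h\not\equiv0$, then $Q_{-2}(h)<2Q_0(h)$.
\end{lem}

\begin{prop}\label{psphere}
Let $\NN=\Sp^k$ with $k\ge3$. Let $V\in\LL$ be homogeneous and, if $n>5$, invariant under translations along a subspace of $T$ of dimension at least $n-5$. Then $V$ is constant.
\end{prop}
\begin{proof}
Let $v$ be the trace of $V$. Being bounded and harmonic, $V$ is the Poisson extension of $v$.

\emph{Step 1: first and second variation.} Let $\Phi\in H^1\cap L^\infty$ have bounded support. Assume that its trace $\varphi$ vanishes on the crack and satisfies $\varphi\cdot v=0$. We claim that
\begin{equation}\label{var}
\int\nabla V\cdot\nabla\Phi=0,\qquad \int|\nabla\Phi|^2\ge\int\nabla V\cdot\nabla(|\Phi|^2V).
\end{equation}
If $\Phi$ vanishes near the crack, we use the competitors $(V+t\Phi)/\sqrt{1+t^2|\Phi|^2}$ in Lemma \ref{laway} and expand to second order in $t$.

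For general $\Phi$, the one-dimensional Hardy inequality on half-circles of the $z$-plane shows that $\Phi$, divided by the distance from the crack, is in $L^2$. Hence multiplying $\Phi$ by cut-off functions vanishing near the crack gives a bounded sequence converging to $\Phi$ in $H^1$. This proves \eqref{var}.

By Fubini's theorem, \eqref{var} persists if we add variables on which $V$ does not depend. It also persists if we remove such variables $x''$: test with $\chi(x''/R)\Phi$ and let $R\to\infty$. So we may assume that $n=5$.

Since $|v|=1$, we have
\[
(v-\bar v)\cdot(fv-\bar f\bar v)=\tfrac12(f+\bar f)|v-\bar v|^2
\]
for scalar $f$. Hence $\langle v,fv\rangle=\int f\lambda$, where
\[
\lambda(x)=\frac12\int D^2J\,d\bar x,\qquad D=|v-\bar v|.
\]
By \eqref{ext}, the inequality in \eqref{var} becomes
\begin{equation}\label{stab}
\langle\varphi,\varphi\rangle\ge\int_{\R^5}\lambda|\varphi|^2 .
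\end{equation}

\emph{Step 2: two identities on $\Sp^4$.} Let
\[
K(\theta,\bar\theta)=\gamma_5\int_0^\infty r^4|\theta-r\bar\theta|^{-6}\,dr .
\]
This kernel depends only on $\theta\cdot\bar\theta$. On homogeneous functions, $(-\Delta)^{1/2}$ acts at points of $\Sp^4$ through $K$. Therefore, for $f_1,f_2\in H^{1/2}(\Sp^4)$,
\[
\langle f_1,f_2\rangle_S:=\frac12\iint_{\Sp^4\times\Sp^4}(f_1-\bar f_1)\cdot(f_2-\bar f_2)\,K
=\int_{\Sp^5_+}\nabla F_1\cdot\nabla F_2,
\]
where $F_1$ is the harmonic extension of $f_1$ to $\Sp^5_+$ and $F_2$ is any $H^1$ extension of $f_2$. Moreover $\lambda$ is homogeneous of degree $-1$, and $\lambda=\frac12\int D^2K\,d\bar\theta$ on $\Sp^4$. As before, $\langle v,fv\rangle_S=\int_{\Sp^4}f\lambda$.

Test the equality in \eqref{var} with a radial cut-off function times a homogeneous field. We find that $\langle v,\varphi\rangle_S=0$ for every bounded $\varphi\in H^{1/2}(\Sp^4)$ which is orthogonal to $v$ and vanishes on $\{x_5<0\}$. Put
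\[
w=v-p,\qquad h=1-v\cdot p=\tfrac12|w|^2,\qquad I=\int_{\Sp^4}\lambda=\langle v,v\rangle_S,\qquad A=\langle h,h\rangle_S=Q_0(h).
\]
Both $w$ and $h$ vanish on $\{x_5<0\}$. Since $|h-\bar h|\le D$, we have $A\le I$.

The choice $\varphi=p-(1-h)v$ gives $\int\lambda(1-h)=0$. The choice $\varphi=h(p-(1-h)v)$ gives $-A-\int\lambda h(1-h)=0$. Thus
\begin{equation}\label{ids}
\int_{\Sp^4}\lambda h=I,\qquad \int_{\Sp^4}\lambda h^2=I+A .
\end{equation}

\emph{Step 3: parabolic fields.} Let $e_1,\dots,e_k$ be an orthonormal basis of $p^\perp$, and set
\[
\varphi_i=h\,e_i-(e_i\cdot w)\,w .
\]
These fields vanish on the crack. They are orthogonal to $v$, because $e_i\cdot v=e_i\cdot w$ and $w\cdot v=h$.

If the same formula is applied with $p$ in place of $e_i$, it gives $hv$. Summing over the full basis $e_1,\dots,e_k,p$ and subtracting this last term, we get
\[
\sum_{i=1}^k\varphi_i\cdot\bar\varphi_i=(k-3)h\bar h+(w\cdot\bar w)^2-h\bar h\,v\cdot\bar v=k\,h\bar h-B,
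\]
where
\[
B=4h\bar h-(w\cdot\bar w)^2-\tfrac12h\bar hD^2 .
\]
On the diagonal $B=0$, so $\sum_i|\varphi_i|^2=kh^2$.

We claim that $B\ge0$. The quantity $4h\bar h-(w\cdot\bar w)^2$ is four times the squared area of the triangle with vertices $p,v,\bar v$. This triangle has sides $|w|,|\bar w|,D$ and circumradius at most $1$, so its area is at least $|w||\bar w|D/4$. Hence $4h\bar h-(w\cdot\bar w)^2\ge h\bar hD^2$, and the claim follows.

For an upper bound, we use $w\cdot\bar w=h+\bar h-D^2/2$ to write
\[
B=-(h-\bar h)^2+D^2(h+\bar h)-\tfrac14D^2(h^2+\bar h^2)-\tfrac14D^2\big(D^2-(h-\bar h)^2\big).
\]
The last term is nonpositive. Integrating against $K$ and using \eqref{ids}, we obtain
\begin{equation}\label{B}
\iint_{\Sp^4\times\Sp^4}BK\le-2A+4I-(I+A)=3(I-A).
\end{equation}

\emph{Step 4: conclusion.} Let $\eta\in C_c^\infty(0,\infty)$ satisfy $\int\eta^2r^3\,dr=1$, and regard it as a radial function. We have
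\[
\sum_i|\eta\varphi_i-\bar\eta\bar\varphi_i|^2=k(\eta h-\bar\eta\bar h)^2+2\eta\bar\eta B,
\qquad 2\eta\bar\eta B\le(\eta^2+\bar\eta^2)B .
\]
Apply \eqref{stab} to the fields $\eta\varphi_i$ and sum over $i$. Passing to polar coordinates, we find
\[
k\langle\eta h,\eta h\rangle+\iint_{\Sp^4\times\Sp^4}BK\ge k\int_{\Sp^4}\lambda h^2 .
\]
For any extension $H\in H^1(\Sp^5_+)$ of $h$, inequality \eqref{ext} gives
\[
\langle\eta h,\eta h\rangle\le\int_{\Sp^5_+}|\nabla H|^2+\Big(\int_0^\infty(\eta')^2r^5\,dr\Big)\int_{\Sp^5_+}H^2 .
\]
By the sharp Hardy inequality, the infimum of the bracket over all such $\eta$ is $4$. Taking the infimum over $\eta$ and $H$, and using \eqref{ids} and \eqref{B}, we arrive at
\[
kQ_{-2}(h)+3(I-A)\ge k(I+A).
\]
Since $k\ge3$ and $I\ge A$, this gives
\[
Q_{-2}(h)\ge2A+\Big(1-\frac3k\Big)(I-A)\ge2Q_0(h).
\]
By Lemma \ref{lspec}, $h=0$. Hence $v\equiv p$ and $V\equiv p$.
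\end{proof}

\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
The H\"older regularity was proved at the end of Section \ref{s4}. To estimate $\Sigma$ we follow Federer's dimension reduction \cite{Fe}. Put $m=2$ for Theorem \ref{t1} and $m=5$ for Theorem \ref{t2}. By Propositions \ref{pplane} and \ref{psphere}:
\begin{itemize}
\item[$(*)$] a homogeneous map in $\LL$ which is invariant along a subspace of $T$ of dimension at least $n-m$ is constant.
\end{itemize}
For $V\in\LL$ define
\[
\Sigma(V)=\{b\in T:\ E_V(b,\rho)\ge\varepsilon_0\text{ for all }\rho>0\}.
\]
Suppose that $V$ is the limit of a blow-up sequence, or of a sequence in $\LL$. By strong convergence and \eqref{sigma}, every limit of singular points of the approximating maps lies in $\Sigma(V)$.

In particular, by Lemma \ref{lclass}, blowing up $U$ at a point of $\Sigma$, or $V\in\LL$ at a point $b\in\Sigma(V)$, produces a nonconstant homogeneous element of $\LL$. If $V$ is homogeneous and invariant along a subspace $S$, the blow-up at $b$ is invariant along $S+\R b$. Indeed, $V(b+\rho X+\rho tb)=V(b+\rho X/(1+\rho t))$, and we let $\rho\to0$.

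If $n\le m$, a point of $\Sigma$ would therefore contradict $(*)$. So $\Sigma$ is empty.

Let $n=m+1$ and suppose that $\Sigma$ is infinite. Then distinct points $a_j\in\Sigma$ converge to some $a\in\Sigma$. Blowing up at $a$ with radii $|a_j-a|$, we get a homogeneous $V\in\LL$ and a point $b\in\Sigma(V)$ with $|b|=1$. A second blow-up, at $b$, is nonconstant, homogeneous and invariant along $\R b$. This contradicts $(*)$.

Finally, let $n>m+1$ and suppose that $\HH^\sigma(\Sigma)>0$ for some $\sigma>n-m-1$. At $\HH^\sigma$-a.e.\ point of $\Sigma$, the upper density of $\Sigma$ with respect to the Hausdorff content $\HH^\sigma_\infty$ is positive. Blow up at such a point, along radii realizing this density. The content is upper semicontinuous under Hausdorff convergence of compact sets. Hence the limit $V$ is homogeneous and satisfies $\HH^\sigma(\Sigma(V))>0$.

If $V$ is invariant along $S$ and $\dim S<\sigma$, then $\HH^\sigma(S)=0$. We can then repeat the argument at a point of $\Sigma(V)\setminus S$, which increases $\dim S$ by one. After finitely many steps we reach a nonconstant homogeneous map in $\LL$ with $\dim S\ge\sigma$, that is, $\dim S\ge n-m$. This contradicts $(*)$. Hence $\dim_{\HH}\Sigma\le n-m-1$.
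\end{proof}

\appendix
\section{Eigenvalues of the forms \eqref{Q}}\label{app}

Here we prove Lemma \ref{lspec}. Let $h=\sum_{l\ge0}h_l$ be the expansion of $h$ in spherical harmonics on $\Sp^4$. Write points of $\Sp^5_+$ as $(\theta\cos\vartheta,\sin\vartheta)$. By separation of variables, the minimizer in \eqref{Q} with datum $h_l$ is a multiple of
\[
h_l(\theta)\cos^l\vartheta\ {}_2F_1\big(a,b;a+b+\tfrac12;\cos^2\vartheta\big),
\qquad a=\frac{l-\kappa}2,\quad b=\frac{l+\kappa+4}2 .
\]
By Gauss' connection formula, as $\vartheta\to0$ the hypergeometric factor equals
\[
\frac{\Gamma(a+b+\frac12)\Gamma(\frac12)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}
+\frac{\Gamma(a+b+\frac12)\Gamma(-\frac12)}{\Gamma(a)\Gamma(b)}\,\vartheta+O(\vartheta^2).
\]
Hence
\[
Q_\kappa(h)=\sum_lN_\kappa(l)\|h_l\|^2_{L^2},\qquad N_\kappa(l)=G(a)G(b),\qquad
G(t)=\sqrt2\,\frac{\Gamma(t+\frac12)}{\Gamma(t)} .
\]
The function $G$ is increasing on $(0,\infty)$, and it satisfies $G(t)G(t+\frac12)=2t$ and $tG(t+1)=(t+\frac12)G(t)$. These relations give
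\[
N_{-2}(l)=G\big(\tfrac l2+1\big)^2\ge l+1,\qquad
N_0(l)=\frac{l(l+3)}{(l+1)(l+2)}N_{-2}(l),
\]
and
\[
N_{1/2}(l)=\frac{(2l-1)(2l+3)(2l+7)}{2(2l+1)(2l+5)}<l+\frac32 .
\]
We claim that, for every $l\ge0$,
\begin{equation}\label{ineq}
2N_0(l)-N_{-2}(l)=\Big(1-\frac4{(l+1)(l+2)}\Big)N_{-2}(l)>\frac34N_{1/2}(l).
\end{equation}
Since $G(1)^2=\pi/2$ and $G(3/2)^2=8/\pi$, for $l=0$ and $l=1$ the claim reads
\[
-\frac\pi2>-\frac{63}{40},\qquad \frac8{3\pi}>\frac{45}{56}.
\]
Both hold because $\pi<3.15$.

For $l\ge2$, the left-hand side of \eqref{ineq} is at least $l+1-\frac4{l+2}$. For $l=2$ this equals $2>\frac{77}{40}$, and for $l=3$ it equals $\frac{16}5>\frac{1755}{616}$. For $l\ge4$ it is at least $l+\frac13>\frac34(l+\frac32)$. This proves \eqref{ineq}.

Now let $h\not\equiv0$ vanish on $\{x_5<0\}$. The even reflection of any extension $H$ of $h$ vanishes on the slit of $\Sp^5$. By \eqref{mu} with $n=5$, we have $\int|\nabla H|^2\ge\frac94\int H^2$, that is, $Q_{1/2}(h)\ge0$. Summing \eqref{ineq}, we conclude that
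\[
2Q_0(h)-Q_{-2}(h)>\tfrac34Q_{1/2}(h)\ge0 .
\]
This completes the proof of Lemma \ref{lspec}.

\end{document}
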